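# Face maps and differentials in the homotopy spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which families of iterated face maps detect survival to a given page in the homotopy spectral sequence of a simplicial object in a pointed ∞-category, and express each differential as a signed sum of obstructions. No limits, colimits or cogroup structure are required, and degeneracies are needed only up to homotopy. When there are no degeneracies at all, we show that the differentials leaving a given row extend naturally in the stable range and no further.

## 1. Introduction

The homotopy spectral sequence of a simplicial space goes back to Quillen [Q] and to Bousfield and Friedlander [BF]. Its second page is algebraic, but its differentials depend on higher homotopies. Dwyer, Kan and Stover [DKS] made these accessible by deriving the spectral sequence from the spiral tower of fibrations.

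Blanc and Meadows [BM1] used this tower to describe the differentials for a simplicial object $x_\bullet$ and a cogroup object $y$ in a pointed ∞-category with countable limits and colimits. Their Theorem A says that $f\colon\Sigma^py\to x_n$ survives to $E^r$ exactly when it extends to a coherent map of truncated restricted simplicial objects

$$
\begin{array}{ccccc}
\Sigma^py&\rightrightarrows&0&\rightrightarrows\cdots\rightrightarrows&0\\
\downarrow{\scriptstyle f}&&\downarrow&&\downarrow\\
x_n&\rightrightarrows&x_{n-1}&\rightrightarrows\cdots\rightrightarrows&x_{n-r+1}.
\end{array}
\tag{1.1}
$$

Their Theorem B reads off the differential $\mathfrak d^rf$ from the boundary of a permutahedron. The sequel [BM2] recasts this in terms of chain complexes and localizations, and treats cosimplicial objects in detail. Diagrams of the form (1.1) also underlie the higher homotopy operations of [BBS1, BBS2].

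The diagram (1.1) makes one particular collection of iterated faces of $f$ coherently null. Our first result treats every collection which contains the ordinary faces.

For a nonempty proper subset $S$ of $[n]=\{0,\dots,n\}$, let $d_S\colon x_n\to x_{n-|S|}$ be the iterated face map deleting the vertices in $S$. A *family* is any collection $Q$ of such subsets which contains the singletons, ordered by inclusion. Let $r(Q)$ be the least cardinality of a nonempty subset of $[n]$ not in $Q$. We call $f\in\pi_p\operatorname{Map}(y,x_n)$ *$Q$-null* if it has trivial image in

$$\pi_p\operatorname*{holim}_{S\in Q}\operatorname{Map}(y,x_{n-|S|}).$$

**Theorem A.** *Let $X$ be any pointed ∞-category, $y$ any object of $X$, and $x_\bullet$ a restricted simplicial object which admits degeneracies in the homotopy category. For all $p\ge0$, $n\ge1$, and every family $Q$, a class $f\in\pi_p\operatorname{Map}_X(y,x_n)$ is $Q$-null if and only if it survives to $E^{r(Q)}$.*

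See Theorem 4.6. Survival is defined by the usual lifting condition in the spiral tower, which makes sense without a group structure (§3.2). Such versions are mentioned, but not treated, in the introduction to [BM1].

Theorem A of [BM1] is the case $Q=\{S:|S|<r\}$. This is the unique smallest family detecting $E^r$. At the other extreme, a class surviving to $E^r$ can be made coherently null on all its iterated faces except one of length $r$, and that exception may be prescribed.

Now let $h$ be a coherent nullhomotopy of the faces of $f$ of length less than $r$, where $2\le r\le n$. Each $S=\{s_0<\dots<s_{r-1}\}$ carries an obstruction $o_S(h)\in\pi_{p+r-1}\operatorname{Map}(y,x_{n-r})$ to extending $h$ over $d_S$.

**Theorem B.** *In the situation of Theorem A, assume that $\pi_{p+r-1}\operatorname{Map}(y,x_\bullet)$ is abelian. Then for every $h$ the element*

$$\sum_{|S|=r}(-1)^{\sum_j(s_j-j)}\,o_S(h)$$

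*represents a value of $\mathfrak d^rf$. Conversely, every cocycle $(c_S)$ whose signed sum represents a value of $\mathfrak d^rf$ is the obstruction cocycle of some $h$. No other integer coefficients give a universally valid formula.*

See Theorem 5.2 and Corollary 5.3. The commutativity assumption is automatic for $p+r\ge3$, and always holds in the setting of [BM1]. Theorem B also shows that the description by a single permutahedron requires the diagram (1.1) to be normalized first (Remark 5.4).

It remains to ask whether the degeneracies can be dropped. The groups $H_n(\pi_pY)$, computed with the alternating sum of the face maps, make sense for every restricted simplicial pointed space $Y$ when $p\ge2$. One might therefore expect the differentials to make sense as well.

**Theorem C.** *Let $p,r\ge2$. The differentials $\mathfrak d^2,\dots,\mathfrak d^r$ leaving the row $H_*(\pi_pY)$ extend naturally to all restricted simplicial pointed spaces if and only if $r<p$. For $r\ge p$ there is no extension in any column $n\ge3p+2$, even by non-additive, multi-valued operations.*

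See Definition 7.2 and Theorem 7.4. The positive half follows from the Freudenthal theorem. The negative half comes from the complex which van Kampen [vK] and Flores [F] showed not to embed in $\mathbb R^{2p}$. We do not decide the individual columns $n<3p+2$ when $r\ge p$, and we do not discuss convergence.

**1.2. Notation and conventions.** A *restricted* simplicial object has face maps only. It *has degeneracies up to homotopy* if its image in the homotopy category extends to a simplicial object. Given $x_\bullet$, $y$ and $p$, we put

$$D=\Omega^p\operatorname{Map}_X(y,x_\bullet),$$

so that $f\in\pi_0D_n$. By [L1, Proposition 4.2.4.4], we may take $D$ to be a strict diagram of pointed topological spaces.

We evaluate restricted simplicial objects on arbitrary nonempty finite ordered sets. For $S\subsetneq[n]$, the value on $[n]\setminus S$ is written $D_S$. The face maps $D_S\to D_{S'}$, for $S\subseteq S'$, are often left implicit.

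For a restricted simplicial abelian group $G$, we write $\partial=\sum(-1)^id_i$, and $H_*(G)$ for its homology. If $G$ admits degeneracies, this is also the homology of its Moore complex $(\bigcap_{i>0}\ker d_i,\ d_0)$, by [GJ, III.2].

**1.3. Outline.** Section 2 sets up the obstruction theory for coherent nullhomotopies, and Section 3 relates it to the spiral tower. Theorems A and B are proved in Sections 4 and 5. Section 6 constructs the van Kampen–Flores obstruction, which is used in Section 7 to prove Theorem C.

## 2. Coherent nullhomotopies

In this section and the next, $D$ is an arbitrary restricted simplicial pointed space.

**2.1. Definition.** A *complex* on $[n]$ is a collection $K$ of proper subsets of $[n]$ which contains $\emptyset$ and is closed under passage to subsets. We use

$$K(r)=\{S\subsetneq[n]:|S|<r\},\qquad K_R=\{S:S\not\supseteq R\}\quad(\emptyset\ne R\subseteq[n]),$$

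and the complex $2^J$ of all subsets of $J\subsetneq[n]$. A class is *$K$-null* if it is null on the collection $K\setminus\{\emptyset\}$, in the sense of the introduction. We write $Q_R$ for the collection of all nonempty proper subsets of $[n]$ other than $R$.

**2.2. Lemma.** *The restriction $\operatorname{holim}_{Q_R}D_S\to\operatorname{holim}_{K_R\setminus\{\emptyset\}}D_S$ is a weak equivalence.*

*Proof.* By the cofinality theorem [BK, XI.9.2], it suffices to show that for each $J\in Q_R$ the poset of nonempty $S\in K_R$ contained in $J$ is contractible. If $J\not\supseteq R$, it has a greatest element. Otherwise choose $j\in J\setminus R$. The inclusions $S\subseteq S\cup\{j\}\supseteq\{j\}$ then contract it. ∎

**2.3. The cubical model.** We adapt Goodwillie's model of a total fibre [G, §1]. Let $I^S$ be the smash product of copies of $[0,1]$, based at $0$, indexed by $S$. For $S'\subseteq S$, embed $I^{S'}$ in $I^S$ by setting the remaining coordinates equal to $1$. Thus $I^\emptyset=S^0$. For $S\neq\emptyset$, the space $I^S$ is a disc, and its boundary is the union of the $I^{S'}$ with $S'\subsetneq S$.

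For a complex $K$, let $Z(K)$ be the space of collections of pointed maps

$$h_S\colon I^S\to D_S\qquad(S\in K)$$

which are natural in $S$. We say that $h$ lies *over* the class of $h_\emptyset$ in $\pi_0D_n$. Restriction to a subcomplex is a fibration, since the maps $h_S$ can be specified one cell at a time.

Let $\Delta^S$ be the simplex with vertex set $S$. The diagram $S\mapsto\Delta^S$ on $K\setminus\{\emptyset\}$ is cofibrant and has contractible values, so maps out of it compute homotopy limits. Moreover, $I^S$ is naturally the mapping cone of $\Delta^S_+\to S^0$. Hence

$$Z(K)\simeq\operatorname{hofib}\Big(D_n\to\operatorname*{holim}_{S\in K\setminus\{\emptyset\}}D_S\Big).$$

In particular, $f$ is $K$-null exactly when some point of $Z(K)$ lies over it.

**2.4. Remark.** When $\Sigma^py$ exists, $Z(K(r))$ is the space of diagrams (1.1). Indeed, the nerve of the category indexing a row of (1.1) is obtained from its part in degrees below $n$ by attaching a cone on $K(r)\setminus\{\emptyset\}$. Away from the cone point the top row is zero, so maps out of it form a contractible space. What remains is a map $\Sigma^py\to x_n$ together with a nullhomotopy of its image in the homotopy limit above.

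**2.5. Obstructions.** For a restricted simplicial abelian group $G$, put

$$C^k(K;G)=\prod_{S\in K,\ |S|=k}G_S,\qquad(\delta c)_S=\sum_j(-1)^jc_{S\setminus\{s_j\}},$$

where $S=\{s_0<s_1<\cdots\}$. These are the signs in the cellular boundary of $I^S$. We denote the cohomology by $H^*(K;G)$, and the cochain with value $a$ at $S$ and zero elsewhere by $a[S]$.

Let $k\ge2$ and $h\in Z(K\cap K(k))$. For $S\in K$ with $|S|=k$, the maps $h_{S'}$ with $S'\subsetneq S$ define a map from the boundary of $I^S$ to $D_S$. Denote its class by $o_S(h)\in\pi_{k-1}D_S$. Then $h$ extends to $K\cap K(k+1)$ if and only if all these classes vanish.

A *last-stage change* of $h$ is a point of $Z(K\cap K(k))$ which agrees with $h$ on sets of cardinality less than $k-1$. In particular it has the same $h_\emptyset$.

The following is ordinary obstruction theory (compare [B]).

**2.6. Lemma.** *Let $G=\pi_{k-1}D$.*

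*(a) If $G$ is abelian, then $o(h)\in C^k(K;G)$ is a cocycle. The obstruction cochains of the last-stage changes of $h$ are exactly the cocycles cohomologous to $o(h)$.*

*(b) For $k=2$ and arbitrary $G$, let $c_{ij}\in G_{\{i,j\}}$ be the class of the path $h_{\{i\}}$ followed by the reverse of $h_{\{j\}}$. Thus $o_{\{i,j\}}(h)=c_{ji}$ for $i<j$. Then $c_{ji}=c_{ij}^{-1}$, and $c_{ij}c_{jl}=c_{il}$ in $G_{\{i,j,l\}}$ whenever $\{i,j,l\}\in K$. Given $g_i\in G_{\{i\}}$, there is a last-stage change replacing each $c_{ij}$ by $g_ic_{ij}g_j^{-1}$.*

*Proof.* Let $S\in K$ have $k+1$ elements, and let $Y$ be the $(k-1)$-skeleton of $I^S$. Then $h$ defines a map $Y\to D_S$. Since $Y$ is $(k-2)$-connected and $G$ is abelian, the homomorphism $\pi_{k-1}Y\to G_S$ factors through $H_{k-1}Y$. The equation $(\delta o(h))_S=0$ therefore follows because the cellular boundary of $I^S$ squares to zero.

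Up to homotopy relative to the boundary, a last-stage change adds an arbitrary sphere $b_{S'}\in G_{S'}$ to each $h_{S'}$ with $|S'|=k-1$. This adds $\delta b$ to $o(h)$, proving (a).

Part (b) follows by concatenating paths. ∎

## 3. The spiral spectral sequence of a restricted simplicial object

**3.1. The spiral tower.** Using complexes on $[m]$, set

$$C_m=Z(K_{\{0\}}),\qquad Z_m=Z(K_{[m]}),\qquad Z_{-1}=*.$$

Composing $h_S$ with $D_S\to D_{S\cup\{0\}}$, for $S\subsetneq\{1,\dots,m\}$, defines $\bar\partial\colon C_m\to Z_{m-1}$. In a point of $Z_m$, the components indexed by sets containing $0$ form a path in $Z_{m-1}$. This path runs from the base point to $\bar\partial$ of the other components. So $Z_m$ is the homotopy fibre of $\bar\partial$, and we have fibre sequences

$$\Omega Z_{m-1}\xrightarrow{\ \kappa\ }Z_m\longrightarrow C_m\xrightarrow{\ \bar\partial\ }Z_{m-1}.$$

If $D$ is a Reedy fibrant simplicial space, its strict Moore cycles and chains are the homotopy fibres of the maps from $D_m$ to the homotopy limits over $Q_{[m]}$ and $Q_{\{0\}}$, respectively. By Lemma 2.2, their inclusions in $Z_m$ and $C_m$ as constant nullhomotopies are weak equivalences. These commute with $\bar\partial$, so we recover the spiral tower of [DKS, §8] and [BM1, §3].

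**3.2. Definition.** Let $2\le r\le n+1$. A class $f\in\pi_0D_n$ *survives to $E^r$* if it has a lift $\tilde f\in\pi_0C_n$ such that

$$\bar\partial\tilde f=\kappa^{r-1}w\quad\text{for some }w\in\pi_{r-1}Z_{n-r}.$$

For $r\le n$, the images of all such $w$ in $\pi_{r-1}D_{n-r}$ are the *values* of $\mathfrak d^rf$.

This is the usual definition for an exact couple, but it uses no group structure on $\pi_0$. A surviving class and all its values are Moore cycles: all their faces vanish. We fix signs by ordering loop coordinates as the corresponding vertices are ordered.

**3.3. Proposition.** *Let $R=\{0,\dots,r-1\}$. A class $f$ survives to $E^r$ if and only if it is $K_R$-null. For $r\le n$, the values of $\mathfrak d^rf$ are exactly the classes $o_R(h)$, where $h\in Z(K_R)$ lies over $f$.*

*Proof.* For $r=n+1$ both conditions say that $f$ lifts to $Z_n$. So assume $r\le n$, and put $R'=R\setminus\{0\}$.

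Form $Z_{n-1}$ and $Z'=Z(K_{R'})$ on the vertex set $\{1,\dots,n\}$. The fibre of the fibration $Z_{n-1}\to Z'$ consists of the collections supported on sets containing $R'$. Separating the coordinates in $R'$ identifies this fibre with $\Omega^{r-1}Z_{n-r}$, and its inclusion with $\kappa^{r-1}$.

A point $h\in Z(K_R)$ consists of a point $\tilde f\in C_n$ and a path in $Z'$ from the base point to the image of $\bar\partial\tilde f$. Lift this to a path $\gamma$ in $Z_{n-1}$ ending at $\bar\partial\tilde f$. It starts at some $w\in\Omega^{r-1}Z_{n-r}$. Conversely, any such path $\gamma$ gives a point $h$. This proves the first statement.

The component $\gamma_{R'}$ is a map from an $r$-cube to $D_R$. On the face $t_0=0$ it is the image of $w$ in $\Omega^{r-1}D_{n-r}$. On the other faces it is the map defining $o_R(h)$. It therefore identifies these two homotopy classes. ∎

## 4. Survival for an arbitrary family of face maps

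In this section and the next, $x_\bullet$ has degeneracies up to homotopy. We use only the consequence that each $\pi_tD$, for $t\ge1$, underlies a simplicial group.

**4.1. The extension property.** Let $G$ be a simplicial group and $J\subsetneq[m]$. Suppose that elements $g_j\in G_{m-1}$, for $j\in J$, agree on their common faces. Then there is $g\in G_m$ with $d_jg=g_j$ for all $j\in J$. Indeed, $G$ is a Kan complex by Moore's theorem [GJ, I.3.4]. If $J\neq\emptyset$, the union of these faces of $\Delta^m$ is a cone on any vertex outside $J$, so its inclusion is anodyne.

**4.2. Lemma.** *Let $G$ be a simplicial abelian group. Then $H^k(K_R;G)=0$ for $k\ge|R|$.*

*Proof.* We first show that $H^k(2^J;G)=0$ for $J\subsetneq[n]$ and $k>0$, by induction on $|J|$, for all $n$ at once. The case $J=\emptyset$ is trivial.

Choose $j\in J$ and put $J'=J\setminus\{j\}$. Separating the sets which contain $j$ gives, after adjusting signs, an exact sequence of complexes

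$$0\to C^{*-1}\big(2^{J'}\text{ on }[n]\setminus\{j\}\big)\to C^*(2^J)\to C^*(2^{J'})\to0.$$

By induction we need only show that the connecting map on $H^0$ is onto. This map is $d_j$, between the subgroups of elements whose faces indexed by $J'$ vanish. It is onto by §4.1.

Since $K_{\{i\}}=2^{[n]\setminus\{i\}}$, this proves the lemma for $|R|=1$. For larger $R$, choose $i\in R$. The lemma follows by induction from the exact sequence

$$0\to C^{*-1}\big(K_{R\setminus\{i\}}\text{ on }[n]\setminus\{i\}\big)\to C^*(K_R)\to C^*\big(2^{[n]\setminus\{i\}}\big)\to0.\qquad∎$$

**4.3. Remark.** The first induction also applies to the corresponding fibre sequences of the spaces $Z(2^J)$. It gives $\pi_tC_m=\bigcap_{i>0}\ker d_i\subseteq\pi_tD_m$ for $t\ge1$, which for simplicial spaces is [Sto, Lemma 2.7]. So degeneracies up to homotopy suffice for the spiral spectral sequence to have its usual first two pages in positive rows.

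**4.4. Lemma.** *Let $G$ be any simplicial group and $|R|=2$. Suppose that elements $c_{ij}$, for $\{i,j\}\in K_R$, satisfy the identities of Lemma 2.6(b). Then there are $g_i\in G_{\{i\}}$ with $g_ic_{ij}g_j^{-1}=1$ for all $\{i,j\}\in K_R$.*

*Proof.* List the vertices with those of $R$ last, and choose the $g_j$ in this order. At the step for $j$, let $J$ consist of the earlier vertices outside $R$. These are exactly the earlier $i$ with $\{i,j\}\in K_R$. Moreover $J\cup\{j\}\in K_R$, so $J$ is a proper subset of $[n]\setminus\{j\}$.

We need $g_j$ to restrict to $g_ic_{ij}$ in $G_{\{i,j\}}$ for each $i\in J$. These conditions are compatible, since in $G_{\{i,l,j\}}$ we have

$$g_ic_{ij}=g_ic_{il}c_{lj}=g_lc_{lj}.$$

Hence $g_j$ exists by §4.1. ∎

**4.5. Proposition.** *Let $|R|=r\ge2$ and $h\in Z(K(r))$. Some last-stage change of $h$ extends to $K_R$. If $o_S(h)=0$ for all $S\ne R$ of cardinality $r$, then $h$ itself extends to $K_R$.*

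*Proof.* We have $K_R\cap K(r)=K(r)$. Suppose given a point of $Z(K_R\cap K(k))$, with $k\ge r$. If $k\ge3$, Lemmas 2.6(a) and 4.2 provide a last-stage change whose obstructions on $K_R$ vanish. If $k=2$, Lemmas 2.6(b) and 4.4 do the same. We may then extend to $K_R\cap K(k+1)$, and continue.

The steps with $k>r$ do not alter the components indexed by $K(r)$. Under the additional hypothesis, the step $k=r$ needs no change. ∎

**4.6. Theorem.** *For every family $Q$, a class $f\in\pi_0D_n$ is $Q$-null if and only if it survives to $E^{r(Q)}$.*

*Proof.* Put $r=r(Q)$, and choose $R\notin Q$ with $|R|=r$. Then

$$K(r)\setminus\{\emptyset\}\ \subseteq\ Q\ \subseteq\ Q_R.$$

So a $Q_R$-null class is $Q$-null, and a $Q$-null class is $K(r)$-null. By Proposition 4.5 and Lemma 2.2, a $K(r)$-null class is $Q_R$-null. The three conditions are therefore equivalent.

Proposition 4.5 also shows that being $K(r)$-null is equivalent to being $K_{\{0,\dots,r-1\}}$-null. By Proposition 3.3, this means survival to $E^r$. ∎

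**4.7. Example.** Fix $p\ge0$ and $2\le r\le n$. Consider the double complex of free abelian groups with basis

$$v_k\text{ in bidegree }(n-k,\,p+k)\quad(0\le k<r),\qquad w_k\text{ in bidegree }(n-k,\,p+k-1)\quad(1\le k\le r).$$

Its nonzero horizontal differentials are $v_{k-1}\mapsto w_k$, and its nonzero vertical differentials are $v_k\mapsto w_k$ for $1\le k<r$.

The Dold–Kan correspondence in both directions gives a simplicial space $x_\bullet$. It is Reedy fibrant because the rows are exact, and its Moore chains correspond to the columns. For $y=S^0$, the first page consists of two copies of $\mathbb Z$, generated by $f=[v_0]$ and $[w_r]$. Following the staircase shows that $f$ survives to $E^r$, and that $\mathfrak d^rf$ has a single value $a=\pm[w_r]$. In particular $f$ does not survive to $E^{r+1}$.

Raising the vertical degrees by one gives the same example for the cogroup $y=S^1$.

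Theorem 4.6 and this example give:

**4.8. Corollary.** *Let $2\le r\le n+1$. A family $Q$ detects survival to $E^r$ for all simplicial objects if and only if $r(Q)=r$. Among these families, the one given by (1.1) is the smallest, and the maximal ones are the $Q_R$ with $|R|=r$.*

## 5. Differentials as sums of obstructions

For $S=\{s_0<\dots<s_{k-1}\}$, put $\varepsilon(S)=(-1)^{\sum_j(s_j-j)}$. Define

$$\sigma\colon C^k(K_{[n]};G)\to G_{n-k},\qquad\sigma(c)=\sum_{|S|=k}\varepsilon(S)\,c_S.$$

**5.1. Lemma.** *If $G$ is a simplicial abelian group and $1\le k\le n$, then $\sigma$ induces an isomorphism $H^k(K_{[n]};G)\cong H_{n-k}(G)$.*

*Proof.* Let $|S|=k$, and let $S'=S\cup\{s\}$, where $s$ has position $j$ in $S'$, counting from $0$. The map $G_S\to G_{S'}$ is $d_{s-j}$, and $\varepsilon(S')=(-1)^{s-k}\varepsilon(S)$. Hence $\sigma\delta=(-1)^k\partial\sigma$ on $C^k$, and $\sigma$ passes to cohomology.

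Put $R=\{0,\dots,k-1\}$. The cochain $a[R]$ is a cocycle exactly when $a$ is a Moore cycle, and $\sigma(a[R])=a$. This proves surjectivity.

The complex $K_R$ contains every set of cardinality at most $k$ except $R$. So by Lemma 4.2, every cocycle is cohomologous to one of the form $a[R]$. If $a$ is a boundary, write $a=d_0b$ with $d_ib=0$ for $i>0$. Then

$$\delta\big(b[R\setminus\{k-1\}]\big)=(-1)^{k-1}a[R],$$

which proves injectivity. ∎

**5.2. Theorem.** *Let $2\le r\le n$, assume that $G=\pi_{r-1}D$ is abelian, and let $f$ survive to $E^r$.*

*(a) A cochain $c\in C^r(K_{[n]};G)$ equals $o(h)$ for some $h\in Z(K(r))$ over $f$ if and only if $\delta c=0$ and $\sigma(c)$ is homologous to a value of $\mathfrak d^rf$.*

*(b) Such an $h$ extends to $K(r+1)$ if and only if $o(h)=0$. It extends after a last-stage change if and only if $\sigma(o(h))$ is a boundary.*

*Proof.* Put $R=\{0,\dots,r-1\}$. Given $h$, Lemma 2.6 shows that $o(h)$ is a cocycle. By Proposition 4.5, some last-stage change $h'$ of $h$ extends to $K_R$. Then $o(h')=a[R]$, and $a$ is a value of $\mathfrak d^rf$ by Proposition 3.3. Since $o(h)$ and $o(h')$ are cohomologous, $\sigma(o(h))$ is homologous to $a$.

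Conversely, let $c$ be a cocycle with $\sigma(c)$ homologous to a value $a$. Proposition 3.3 gives $h'\in Z(K(r))$ over $f$ with $o(h')=a[R]$. By Lemma 5.1, $c$ is cohomologous to $a[R]$. By Lemma 2.6, it is the obstruction cocycle of a last-stage change of $h'$.

Part (b) follows from §2.5 and Lemmas 2.6 and 5.1. ∎

**5.3. Corollary.** *Suppose that integers $\mu_S$, for $|S|=r$, are such that $\sum\mu_S\,o_S(h)$ represents a value of $\mathfrak d^rf$ for all $x_\bullet$, $f$ and $h$. Then $\mu_S=\varepsilon(S)$ for every $S$.*

*Proof.* In Example 4.7, Theorem 5.2(a) shows that each cochain $\varepsilon(S)a[S]$ is an obstruction cocycle. The only value $a$ has infinite order in homology, so $\mu_S\varepsilon(S)=1$. ∎

**5.4. Remark.** The $\binom{n+1}{r}$ sets $S$ correspond to the permutahedra of [BM1, §6] which involve $f$. The one used there to represent the differential corresponds to $R=\{0,\dots,r-1\}$. This gives the right answer for the normalized diagrams used in the proofs there, for which the other obstructions vanish.

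It need not do so for an arbitrary diagram (1.1). In Example 4.7, choose $h$ with $o(h)=\varepsilon(S)a[S]$ for some $S\ne R$. Then $o_R(h)=0$, although $\mathfrak d^rf\ne0$ and $h$ does not extend.

## 6. A van Kampen–Flores obstruction

In this section all coefficients are in $\mathbb F_2$, and $\tau$ interchanges the factors of a tensor square.

**6.1. A complex of tensor squares.** Fix $r\ge1$ and $V=\{0,\dots,2r\}$. For $0\le i\le r$, let $W^i$ have as basis the $i$-element subsets of $V$. Put $W^i=0$ for $i>r$, and

$$\delta T=\sum_{v\in V\setminus T}T\cup\{v\}\qquad(|T|<r).$$

For $U\subseteq V$ with $|U|\le r$, let $W_U$ be the subcomplex spanned by the sets containing $U$. It is a shifted truncation of the augmented cochain complex of the nonempty simplex $V\setminus U$. Its only cohomology is therefore

$$M_U=W_U^r/\delta W_U^{r-1}.$$

Put $A_j=\bigoplus_{|U|=j}M_U\otimes M_U$ for $0\le j\le r$. The tensor squares of the maps $M_U\to M_{U\setminus\{v\}}$, summed over $v\in U$, define a differential $\partial_A\colon A_j\to A_{j-1}$ which commutes with $\tau$.

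**6.2. Lemma.** *$H_j(A)=0$ for $j>0$.*

*Proof.* Consider the double complex $\bigoplus_{|U|=j}(W_U\otimes W_U)^i$, with total degree $i-j$. Taking cohomology first in the direction of $i$ shows that its total cohomology in degree $2r-j$ is $H_j(A)$.

In the direction of $j$, it splits according to pairs $(T,T')$ of basis elements of $W$. The summand for $(T,T')$ is the augmented chain complex of the simplex $T\cap T'$, which is acyclic unless $T\cap T'=\emptyset$. What remains is the augmented cochain complex of the simplicial complex whose faces are the pairs of disjoint subsets $T,T'\subseteq V$ with $|T|,|T'|\le r$, graded by $|T|+|T'|$.

This simplicial complex is the deleted join of the $(r-1)$-skeleton of the $2r$-simplex. It is a sphere of dimension $2r-1$ (see [F] and [M, §5.6]). So the total cohomology is concentrated in degree $2r$. ∎

Let $B$ be the restricted simplicial vector space generated by $u\in B_n$, subject to $\partial u=0$. Thus $B_l$ is spanned by the order-preserving injections $[l]\to[n]$, modulo the sums $\sum_id^i\psi$ for $\psi\colon[l]\to[n-1]$. On the levelwise tensor square of $B$ we have $\partial=\sum_id_i\otimes d_i$.

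**6.3. Lemma.** *If $n\ge3r-1$, there are no elements $b_k\in B_{n-k}\otimes B_{n-k}$, for $0\le k\le r$, with*

$$b_0=u\otimes u,\qquad\partial b_k=(1+\tau)b_{k+1}\quad(0\le k<r),\qquad b_r=0.$$

*Proof.* Put $m=n-r$. An injection $\phi\colon[m]\to[l]$ is determined by its gaps $g_0,\dots,g_{m+1}$. These count the elements missed before $\phi(0)$, between consecutive values, and after $\phi(m)$. Among the composites $d^i\phi$, exactly $g_v+1$ are equal to the injection obtained by increasing $g_v$ by one.

Since $2r\le m+1$, we may regard $V$ as a set of gaps. For $U\subseteq V$, let $\theta_U\colon[m]\to[m+|U|]$ have gaps $1$ on $U$ and $0$ elsewhere. On injections $[m]\to[l]$ with $l\le n$, define $\lambda(\theta_U)=U\in W$, and $\lambda(\phi)=0$ for every other $\phi$.

Postcomposition with an injection can only increase gaps. Together with the count above, this gives

$$\lambda\Big(\sum_id^i\phi\Big)=\delta\lambda(\phi)\qquad\text{and}\qquad\lambda(\psi\theta_U)\in W_U.$$

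Hence $q_U(\psi)=[\lambda(\psi\theta_U)]$ defines a linear map $q_U\colon B_{m+|U|}\to M_U$.

For $|U|<r$, the composite $q_Ud_i$ depends only on $d^i\theta_U$. Each gap in $U$ accounts for two indices $i$ with the same composite. A gap outside $V$ gives the zero map. A gap $v\in V\setminus U$ accounts for one index, and gives $q_{U\cup\{v\}}$ followed by $M_{U\cup\{v\}}\to M_U$. Therefore

$$(q_U\otimes q_U)\,\partial=\sum_{v\in V\setminus U}q_{U\cup\{v\}}\otimes q_{U\cup\{v\}}$$

as maps to $M_U\otimes M_U$.

Suppose that the $b_k$ exist, and put $\beta_j=\big((q_U\otimes q_U)b_{r-j}\big)_{|U|=j}\in A_j$. Then

$$\beta_0=0,\qquad\partial_A\beta_{j+1}=(1+\tau)\beta_j.$$

For $|U|=r$, the space $M_U$ is one-dimensional and is generated by $q_U(u)$. So $\beta_r\ne0$, and $1+\tau$ vanishes on $A_r$.

Starting with $\gamma_1=0$, choose $\gamma_{j+1}\in A_{j+1}$ for $1\le j\le r$ such that

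$$\partial_A\gamma_{j+1}=\beta_j+(1+\tau)\gamma_j.$$

This is possible by Lemma 6.2, since the right-hand side is a cycle by induction and $(1+\tau)^2=0$. For $j=r$ we have $A_{r+1}=0$, so $\beta_r=(1+\tau)\gamma_r=0$. This is a contradiction. ∎

For a $(p-1)$-connected pointed space $Y$, let $(N_*Y,d)$ be the reduced normalized chain complex on those singular simplices whose $(p-1)$-skeleton maps to the base point. It is natural in $Y$, computes $\tilde H_*Y$, and vanishes below degree $p$.

**6.4. Proposition.** *Let $p\ge1$ and $n\ge3p+2$. Let $Y$ be a restricted simplicial pointed space with $(p-1)$-connected terms and with $H_p(Y_\bullet;\mathbb F_2)\cong B$. Then there are no chains $e_k\in N_{p+k}Y_{n-k}$, for $0\le k\le p+1$, such that $e_0$ represents $u$ and $de_{k+1}=\partial e_k$ for $0\le k\le p$.*

*Proof.* There is a natural chain map $\rho$ from $N_*Y_l$ to $B_l$, placed in degree $p$, taking a $p$-chain to its homology class.

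Steenrod's cup-$i$ coproducts [Ste] are natural maps $\nabla_i\colon N_j\to(N\otimes N)_{j+i}$ satisfying

$$d\nabla_i+\nabla_id=(1+\tau)\nabla_{i-1},\qquad\nabla_{-1}=0,$$

with $\nabla_ix=x\otimes x$ for each $i$-simplex $x$. Given chains $e_k$ as in the statement, put

$$b_k=(\rho\otimes\rho)\nabla_{p-k}e_k.$$

Since $B_n=\mathbb F_2u$, we have $b_0=u\otimes u$. Also $b_{p+1}=0$. Finally, since $(\rho\otimes\rho)d=0$, naturality gives

$$\partial b_k=(\rho\otimes\rho)\nabla_{p-k}\,de_{k+1}=(1+\tau)b_{k+1}.$$

This contradicts Lemma 6.3 with $r=p+1$. ∎

**6.5. Remark.** In particular, the mod 2 chains on the diagram of Eilenberg–Mac Lane spaces $K(B,p)$ are not formal. Solomadin and Touzé [ST] prove non-formality for diagrams of Eilenberg–Mac Lane spaces indexed by all finite sums of a cyclic group. For our purpose the obstruction must be found on the restricted simplex category, and on a specified page.

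## 7. Differentials without degeneracies

We first note that Theorem A fails if its remaining hypothesis is omitted.

**7.1. Example.** Let $2\le r\le n$. Put $D_m=*$ for $m>n$, and otherwise

$$D_m=\bigvee_{S\subsetneq[n],\ |S|=n-m}\operatorname{sk}_{r-1}I^S,$$

with face maps given by the inclusions of §2.3. There is a tautological $h\in Z(K(r))$ over the nontrivial point $f$ of $D_n=S^0$. It is unique up to homotopy, because $D_m$ is contractible for $n-r<m<n$. Each $o_S(h)$ is the inclusion of a wedge summand $S^{r-1}$ of $D_{n-r}$, and so is nonzero. Thus $f$ is $K(r)$-null, but is not $K_R$-null for any $R$ with $|R|=r$.

One could still hope for some other construction of the differentials. We make the requirements on it weak.

**7.2. Definition.** Let $p,r\ge2$. An *extension of $\mathfrak d^2,\dots,\mathfrak d^r$ in bidegree $(n,p)$* assigns to each restricted simplicial pointed space $Y$ relations

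$$\mathfrak e^k\subseteq H_n(\pi_pY)\times H_{n-k}(\pi_{p+k-1}Y)\qquad(2\le k\le r),$$

viewed as partially defined multi-valued functions, such that:

1. maps of restricted simplicial pointed spaces preserve the relations;
2. $\mathfrak e^2$ is defined everywhere, and for $k>2$, $\mathfrak e^k$ is defined on $u$ whenever $0\in\mathfrak e^{k-1}u$;
3. if $Y$ underlies a simplicial space, then $\mathfrak e^k$ is the relation on $E^2$ given by $\mathfrak d^k$.

We need the following standard comparison. For a restricted simplicial spectrum $P$, write $\|P\|$ for its homotopy colimit. The skeletal filtration of $\|P\|$ gives a spectral sequence with $E^2_{m,t}=H_m(\pi_tP)$.

**7.3. Lemma.** *Let $P$ be a simplicial spectrum. From $E^2$ on, the spiral differentials of $\Omega^\infty P$ leaving positive rows agree, up to universal signs, with the differentials for the skeletal filtration of $\|P\|$.*

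*Proof.* The constructions of §3.1 apply to spectra and commute with $\Omega^\infty$. The spectrum $Z_m$ is the total fibre of the $(m+1)$-cube $S\mapsto P_S$, completed by $P_{[m]}=0$. The total cofibre of this cube is the $(m+1)$-fold suspension of its total fibre, so

$$\Sigma^mZ_m\simeq\operatorname*{hocolim}_{S\subsetneq[m]}P_S.$$

Under these equivalences, $\kappa$ is induced by the inclusion of the sets containing $0$.

By [L2, Lemma 1.2.4.17], the colimit on the right is the colimit of $P$ over $\Delta_{\le m}^{\mathrm{op}}$, which is the $m$-skeleton of the realization $|P|$. So the spiral exact couple is that of the skeletal filtration of $|P|$. The two resulting identifications of $E^1_{m,t}$ with normalized chains differ by a natural automorphism. By the Yoneda lemma, this is a sign.

Finally, $\|P\|\to|P|$ induces on $E^1$ the projection from unnormalized to normalized chains. It is therefore an isomorphism on $E^2$. ∎

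**7.4. Theorem.** *Let $p,r\ge2$. If $r<p$, then $\mathfrak d^2,\dots,\mathfrak d^r$ have an extension in bidegree $(n,p)$ for every $n$. If $r\ge p$ and $n\ge3p+2$, they have none.*

*Proof.* Suppose first that $r<p$. Let $Y\langle p\rangle$ be the levelwise $(p-1)$-connected cover of $Y$, and put $P=\Sigma^\infty Y\langle p\rangle$. By the Freudenthal theorem, the maps

$$Y\longleftarrow Y\langle p\rangle\longrightarrow\Omega^\infty P$$

induce isomorphisms on $\pi_t$ for $p\le t\le2p-2$. Define $\mathfrak e^k$ by the skeletal spectral sequence of $\|P\|$, with the signs of Lemma 7.3. Conditions (1) and (2) are then clear.

For (3), let $Y$ be simplicial. After applying $\Omega^p$, both maps above induce isomorphisms on homotopy groups through degree $p-2$. A point of $Z(K(k))$ involves only cells of dimension at most $k-1\le p-2$, so it lifts up to homotopy along either map. By Theorem 5.2, both maps identify the relations $\mathfrak d^k$. Now apply Lemma 7.3.

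Suppose next that $r\ge p$ and $n\ge3p+2$, and that an extension exists. We use it to construct a diagram forbidden by Proposition 6.4.

*Step 1: attaching cells.* By *killing* a class $a\in\pi_jY_m$ we mean attaching a $(j+1)$-cell to $Y_l$ along $\theta^*a$ for every injection $\theta\colon[l]\to[m]$. The result is again a restricted simplicial pointed space.

Let $T^0$ be the restricted simplicial pointed space freely generated by a $p$-sphere $u$ in degree $n$. Obtain $T^1$ by killing $\partial u$. Then $\mathfrak e^2$ is defined on $[u]$ in $T^1$.

Suppose that $2\le k\le p$ and that $\mathfrak e^k$ is defined on $[u]$ in $T^{k-1}$. Choose

$$a_k\in\pi_{p+k-1}T^{k-1}_{n-k}\qquad\text{with}\quad\partial a_k=0\quad\text{and}\quad[a_k]\in\mathfrak e^k[u],$$

and kill $a_k$ to obtain $T^k$. By (1), we have $0\in\mathfrak e^k[u]$ in $T^k$. By (2), the construction continues as far as $T^p$.

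The terms of $T^k$ are $(p-1)$-connected CW complexes of dimension at most $p+k$. For $k\ge1$, their $p$-th mod 2 homology groups form the diagram $B$ of Section 6.

*Step 2: passing to homology.* Put $Y=T^{p-1}$, and denote mod 2 Hurewicz images by bars. Let $FY$ be the simplicial space obtained by freely adjoining degeneracies, so that

$$(FY)_m=\bigvee_{[m]\twoheadrightarrow[l]}Y_l.$$

The normalized complex of $\tilde H_t(FY)$ is $(\tilde H_tY,\partial)$. So $Y\to FY$ induces an isomorphism of mod 2 homology spectral sequences from $E^2$ on.

Apply (1) and (3) to the Hurewicz map $Y\to\Omega^\infty(H\mathbb F_2\wedge FY)$, whose target is simplicial. By Lemma 7.3, $[\bar a_p]$ is a value of the $p$-th differential on $[\bar u]$ in the homology spectral sequence of $Y$. This is the spectral sequence of the double complex $N_*Y_\bullet$.

Hence there are chains $e_k\in N_{p+k}Y_{n-k}$, for $0\le k\le p-1$, with $de_{k+1}=\partial e_k$, such that $e_0$ and $\partial e_{p-1}$ represent $[\bar u]$ and $[\bar a_p]$ in $E^2$. Since $Y_{n+1}=*$, the cycle $e_0$ represents $\bar u$ itself. After adding a $d$-cycle to $e_{p-1}$, we may assume that $\partial e_{p-1}$ represents $\bar a_p$ itself.

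*Step 3: two more chains.* Since $a_p$ vanishes in $T^p$, there is $e_p\in N_{2p}T^p_{n-p}$ with $de_p=\partial e_{p-1}$. Let

$$c\in\pi_{2p}\big(T^p_{n-p},\,Y_{n-p}\big)$$

be the class of the single new cell in this degree. The relative homology class of $e_p$ is $\mu\bar c$ for some $\mu\in\mathbb F_2$.

The alternating sum of faces $\partial c$ maps under the connecting homomorphism to $\partial a_p=0$. It therefore comes from a class $a_{p+1}\in\pi_{2p}T^p_{n-p-1}$. The $d$-cycle $\partial e_p$ and the class $\mu\bar a_{p+1}$ have the same image in homology relative to $Y_{n-p-1}$. Since $Y_{n-p-1}$ has dimension at most $2p-1$, it follows that $\partial e_p$ represents $\mu\bar a_{p+1}$.

Kill $a_{p+1}$ to obtain $T^{p+1}$. In this diagram $\partial e_p=de_{p+1}$ for some chain $e_{p+1}$. Its terms are still $(p-1)$-connected, and its $p$-th mod 2 homology is still $B$. The chains $e_0,\dots,e_{p+1}$ now contradict Proposition 6.4. ∎
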